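\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Torus}{\mathbb T}
\newcommand{\Ss}{\mathsf S}
\newcommand{\St}{\widetilde{\mathsf S}}
\newcommand{\PW}{\mathrm{PW}^\infty}
\newcommand{\one}{\mathbf 1}
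\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\begin{document}

\title[Universal sampling times]{Universal sampling times for finitely
generated dynamical frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider frames $\{T^nf_j:n\ge0,\ 1\le j\le m\}$ with $T$ invertible. For
every nonempty closed set $F\subset\Torus$, we determine the sets of integer
times that preserve all such frames with $\sigma(T)\cap\Torus\subset F$. If
$F=\Torus$, the erased times must form a $\Lambda(2)$ set in the sense of
Rudin, and this is sufficient. If $F\ne\Torus$, the retained times must meet
every infinite arithmetic progression and, together with the negative
integers, generate a Fourier frame on a neighborhood of $F$. This is again
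sufficient, it is already forced by Carleson frames, and up to finite
codimension the Fourier condition also settles the case of real times. The
critical density is the normalized measure of $F$, and irrational Beatty
sequences work at every larger density. Finally, every individual frame
splits in time into infinitely many frames. The main construction combines a
bounded Riesz-type martingale with multiple recurrence.
\end{abstract}

\maketitle

\section{Introduction}
Let $T$ be a bounded operator on a separable Hilbert space
$\mathcal H\ne\{0\}$ and let $f_1,\ldots,f_m\in\mathcal H$. In this paper, the
family $\{T^nf_j:n\in\Nzero,\ 1\le j\le m\}$ is called a \emph{dynamical
frame} if $T$ is invertible and
\[
 \sum_{j=1}^m\sum_{n\ge0}|\ip h{T^nf_j}|^2\asymp\norm h^2,
 \qquad h\in\mathcal H.
\]
The basic examples are the \emph{Carleson frames} of \cite{ACMT17}. For these,
$Z\subset\D\setminus\{0\}$ is an interpolating sequence for $H^\infty$,
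$\mathcal H=\ell^2(Z)$, $T=\operatorname{diag}(\lambda)_{\lambda\in Z}$, and
the single generator is $f=(\sqrt{1-|\lambda|^2})_{\lambda\in Z}$.

A central problem about dynamical frames is to decide which observation times
are really needed; see the survey \cite{ACKM26}. Carleson frames with
positive spectrum are extremely redundant \cite{CHPS24,KMi26a}, and density
criteria for positive spectrum are given in \cite{KMi26b,Wu26}. For spectrum
in a sector, Krishtal, Mashreghi, and Miller \cite{KMM26} found sufficient
conditions in terms of Beurling density. Krishtal and Mashreghi \cite{KM26}
solved the problem for the model operator of a singular inner function with
one atom: the times must be thick in windows of length comparable to
$\sqrt N$. These results place the spectrum on a ray or in a sector. Here we
allow any spectrum, prescribe only a closed set containing
$\sigma(T)\cap\Torus$, and characterize the times that work for all the
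corresponding frames.

As in \cite{KM26}, a \emph{temporal multisequence} is a countable family
$\Ss=(s_k)\subset[0,\infty)$, and we always assume that
\[
 M_1(\Ss):=\sup_{n\in\Nzero}\#\{k:s_k\in[n,n+1)\}<\infty.
\]
Fix a nonempty compact set $E\subset(-\pi,\pi)$ and let $\mathcal D(E)$ be
the class of dynamical frames with $\sigma(T)\cap\Torus\subset e^{iE}$. After
a rotation, every nonempty proper closed subset of $\Torus$ has the form
$e^{iE}$. Real powers of these operators are defined in Section~2. Put
$\St=\Ss\cup\{-1,-2,\ldots\}$. We call $\Ss$ \emph{$E$-sampling} if
\begin{equation}\label{eq:E-sampling}
 \{e^{ist}:s\in\St\}\text{ is a frame for }L^2(\Omega)
 \text{ for some open set }\Omega\text{ with }E\subset\Omega\subset(-\pi,\pi).
\end{equation}
An \emph{essential frame} is a frame for a closed subspace of finite
codimension. Our first main result, Theorem~\ref{thm:main}, is the
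equivalence
\[
 \{T^{s_k}f_j\}\text{ is an essential frame for every member of }\mathcal D(E)
 \quad\Longleftrightarrow\quad
 \Ss\text{ is $E$-sampling}.
\]
It is enough to test the left-hand side on Carleson frames. For integer
times, the word ``essential'' can be dropped exactly when the times also meet
every infinite arithmetic progression (Corollary~\ref{cor:integer}). In
particular, $\{T^{\lfloor k\beta\rfloor}f_j\}_{k\ge0,\,j\le m}$ is a frame
whenever $\beta>1$ is irrational and $\sigma(T)\cap\Torus$ has normalized
measure less than $1/\beta$.

The answer changes when the whole circle is allowed. Following Rudin
\cite{Rud60}, a set $\Lambda\subset\Nzero$ is a \emph{$\Lambda(2)$ set} if
$\norm p_{L^2(\Torus)}\le C\norm p_{L^1(\Torus)}$ for all polynomials $p$
with frequencies in $\Lambda$. Our second main result,
Theorem~\ref{thm:lambda}, reads
\[
 \{T^nf_j:n\notin\Lambda\}\text{ is a frame for every dynamical frame}
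 \quad\Longleftrightarrow\quad
 \Lambda\text{ is a $\Lambda(2)$ set}.
\]
Much more can be erased if the times may depend on the frame. Krishtal and
Miller \cite{KMi26b} ask whether other dynamical frames share the redundancy
of Carleson frames. By Theorem~\ref{thm:partition}, every dynamical frame
splits in time into infinitely many frames.

When $E$ is an interval, the sufficiency of \eqref{eq:E-sampling} for the
essential frame property follows from the compact localization theorem of
\cite{KMM26}, where a multiband version is also suggested. Our contributions
to Theorem~\ref{thm:main} are the converse, the description of the defect
space, and the passage to arbitrary $E$. The closest predecessors of
Theorem~\ref{thm:lambda} concern completeness. Douglas, Shapiro, and Shields
\cite{DSS70} showed that an infinite Hadamard lacunary series is cyclic for
the backward shift, and Aleksandrov \cite{Ale96} extended this to
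$\Lambda(1)$ spectra.

The main difficulty is to build a Carleson frame that defeats a given
multisequence. A function that is nearly invisible on $\Ss$ can be
synthesized from a circular layer of eigenvalues, but the synthesis produces
echoes at later times. The interpolation condition limits the density of a
layer, so one layer reduces the error only by a fixed factor. It also forbids
stacking many layers over the same set. We therefore alternate two steps. A
martingale moves the current error onto about half of its support by adding
only invisible terms, and a new layer over that smaller set damps it. The
invisible terms must occur at all times of a prescribed additive pattern,
which is supplied by multiple recurrence.

Section~2 reduces the positive results to scalar models, and Section~3 proves
sufficiency. Section~4 finds the additive patterns, and Section~5 constructs
the eigenvalues. Section~6 contains the characterization and its integer
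refinements. Sections~7 and~8 treat unrestricted spectrum and individual
frames.

\section{Scalar models and a rigidity principle}
Our positive results are proved for scalar compressed shifts. We first
explain why this is enough. We then isolate one inequality that gives an
essential frame and also identifies its defect space.

For an inner function $\theta$, put $K_\theta=H^2\ominus\theta H^2$,
$S_\theta=P_{K_\theta}M_z|_{K_\theta}$, and $k_0=P_{K_\theta}1$. The adjoint
$S_\theta^*$ is the backward shift on $K_\theta$, and
$\ip g{S_\theta^nk_0}$ is the $n$th Taylor coefficient of $g\in K_\theta$.
The next lemma is a scalar form of the Hardy models in \cite{CHP20,CMS23}.

\begin{lemma}\label{lem:model}
For every dynamical frame there are an inner function $\theta$ with
$\theta(0)\ne0$ and bounded operators $X_j:K_\theta\to\mathcal H$ such that
\[
 X_jS_\theta=TX_j,\qquad X_jk_0=f_j,\qquad
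 \sum_{j=1}^m\norm{X_j^*h}^2\asymp\norm h^2.
\]
Moreover, $\sigma(S_\theta)\subset\sigma(T)\subset\overline\D$, and
$\sigma(T)\cap\D$ is the zero set of $\theta$.
\end{lemma}

\begin{proof}
The synthesis operator $X:H^2(\C^m)\to\mathcal H$, $X(z^ne_j)=T^nf_j$, is
onto and satisfies $XM_z=TX$. Hence $T^*$ is similar to the backward shift on
$(\Ker X)^\perp$. Since $T^*$ is injective, this space contains no nonzero
constant. By the Beurling--Lax theorem, $\Ker X=\Theta H^2(\C^{m'})$ with
$\Theta$ inner and $m'\le m$, and the absence of constants says that
$\Theta(0)^*$ is injective. Thus $m'=m$, and $\theta=\det\Theta$ is inner with
$\theta(0)\ne0$.

Cramer's rule gives $\theta H^2(\C^m)\subset\Ker X$. Therefore the operators
$X_jg=X(ge_j)$ satisfy the first two identities. The Taylor coefficients of
$X_j^*h$ are the numbers $\ip h{T^nf_j}$, which gives the norm equivalence.
By \cite[Theorem~VI.4.1]{SNF10}, $\sigma(T)$ consists of the points of $\D$
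where $\Theta$ is not invertible and the points of $\Torus$ across which
$\Theta$ has no analytic continuation. The same formula for $\theta$ proves
the last assertion.
\end{proof}

If $-1\notin\sigma(T)$, then $\sigma(T)$ meets the negative axis in finitely
many isolated points. The logarithm with argument in $(-\pi,\pi]$ therefore
extends from $\sigma(T)$ to a holomorphic branch $\Log$ on a neighborhood. We
set $T^s=\exp(s\Log T)$ and define $S_\theta^s$ in the same way. With
\[
 u_g(s)=\ip g{S_\theta^sk_0},\qquad g\in K_\theta,\quad s\ge0,
\]
Lemma~\ref{lem:model} gives
\begin{equation}\label{eq:transfer}
 \ip h{T^sf_j}=u_{X_j^*h}(s).
\end{equation}
For integer $s$, this needs no assumption on $\sigma(T)\cap\Torus$. A Bessel
family is an essential frame if and only if its analysis operator has closed
range and finite-dimensional kernel. Consequently, if
$\{S_\theta^{s_k}k_0\}$ is a frame or an essential frame, then so is
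$\{T^{s_k}f_j\}$.

Let $\Pi_M$ be the orthogonal projection of $H^2$ onto the polynomials of
degree less than $M$. The important feature of the next hypothesis is its
uniformity in $n$.

\begin{lemma}\label{lem:rigidity}
Let $\theta(0)\ne0$, and assume that $\Ss\subset\Nzero$ or
$-1\notin\sigma(S_\theta)$. Suppose that $\{S_\theta^{s_k}k_0\}$ is Bessel and
that, for some $C>1$ and $M\in\N$,
\begin{equation}\label{eq:uniform}
 \norm g\le C\Bigl(\sum_{s_k\ge n}|u_g(s_k-n)|^2\Bigr)^{1/2}+C\norm{\Pi_Mg},
 \qquad g\in K_\theta,\quad n\in\Nzero.
\end{equation}
Then $\{S_\theta^{s_k}k_0\}$ is an essential frame, and every $g\in K_\theta$
orthogonal to it is rational. If $\Ss\subset\Nzero$ meets every infinite
arithmetic progression in $\Nzero$, the family is a frame.
\end{lemma}

\begin{proof}
Taking $n=0$, we see that the analysis operator is bounded below on a
subspace of finite codimension. This proves the first assertion.

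Suppose that $u_g(s_k)=0$ for all $k$, and put $g_n=S_\theta^{*n}g$. Since
$u_{g_n}(s)=u_g(s+n)$, inequality \eqref{eq:uniform} gives
\[
 \norm{g_n}^2\le C^2\norm{\Pi_Mg_n}^2
 =C^2\bigl(\norm{g_n}^2-\norm{g_{n+M}}^2\bigr).
\]
Thus $\norm{g_n}$ decays exponentially, and $g$ is holomorphic in a disk of
radius greater than one. Such a function is either rational or cyclic for the
backward shift \cite[Theorem~2.2.4]{DSS70}. As $g\in K_\theta$, it is
rational.

By the Skolem--Mahler--Lech theorem \cite{Lec53}, the set of indices at which
a rational function has nonzero Taylor coefficients is eventually periodic.
Under the last hypothesis this set is finite for $g$. Then $g_n=0$ for some
$n$, and $g=0$ because $S_\theta$ is invertible.
\end{proof}

\section{Localization to Fourier frames}
We now compare $u_g$ with a band-limited function. This is the compact
localization of \cite{KMM26}. A contour argument gives it for arbitrary $E$,
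with a pointwise bound that leads to \eqref{eq:uniform}.

For $v\in L^2(-\pi,\pi)$ and for a function $u$ on $\R$, write
\begin{gather*}
 \widehat v(s)=\frac1{2\pi}\int_{-\pi}^\pi v(t)e^{-ist}\dd t,\qquad
 \norm v^2=\frac1{2\pi}\int_{-\pi}^\pi|v(t)|^2\dd t,\\
 \norm u_W^2=\sum_{l\in\Z}\sup_{[l,l+1)}|u|^2,\qquad
 \norm u_\Ss^2=\sum_k|u(s_k)|^2,
\end{gather*}
and define $\norm u_{\St}$ in the same way. Functions on $[0,\infty)$,
including $u_g$, are extended by zero. The multiplicity bound and the
Plancherel--P\'olya inequality give
\begin{equation}\label{eq:PP}
 \norm u_\Ss\le\norm u_{\St}\le(1+M_1(\Ss))^{1/2}\norm u_W,
 \qquad \norm{\widehat v}_W\le C\norm v.
\end{equation}

\begin{lemma}\label{lem:localization}
Let $\theta(0)\ne0$ and $\sigma(S_\theta)\cap\Torus\subset e^{iE}$, and let
$\Omega\subset(-\pi,\pi)$ be an open set containing $E$. There is a compact
set $J\subset\Omega$ such that $v_g(t)=\one_J(t)g(e^{it})$ and
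$e_g=\widehat{v_g}-u_g$ satisfy
\begin{equation}\label{eq:pointwise}
 |e_g(s)|\le\frac{C\norm g}{1+|s|},\qquad g\in K_\theta,\quad s\in\R.
\end{equation}
Moreover, for each $\varepsilon>0$ there is $M\in\N$ such that
\begin{equation}\label{eq:compact}
 \norm{e_g}_W\le\varepsilon\norm g+M\norm{\Pi_Mg},\qquad g\in K_\theta.
\end{equation}
\end{lemma}

\begin{proof}
Let $J\subset\Omega$ be a finite union of disjoint closed intervals whose
interior contains $E$. The set $\sigma(S_\theta)\cap\D$ is countable. We may
therefore assume that the rays through the endpoints of $e^{iJ}$ miss the
spectrum, and fix $r\in(0,1)$ such that the circle $|z|=r$ misses it as well.

The function $R(z)=\ip{(z-S_\theta)^{-1}k_0}g$ is holomorphic off the
spectrum and equals $z^{-1}\overline{g(1/\bar z)}$ for $|z|>1$. Hence
\begin{equation}\label{eq:arc}
 \lim_{\rho\downarrow1}\frac1{2\pi i}\int_{\rho e^{iJ}}z^sR(z)\dd z
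 =\overline{\widehat{v_g}(s)}.
\end{equation}
Let $s\ge0$. Then $\overline{u_g(s)}$ is the Cauchy integral of $z^sR(z)$
around the spectrum. As a contour, take the boundary of
$\{xe^{it}:r\le x\le\rho,\ t\in J\}$, together with small circles in $\D$
around the finitely many remaining spectral points. The outer arcs give
\eqref{eq:arc}. On all other pieces $|R|\le C\norm g$, uniformly for
$\rho\le2$. As $\rho\downarrow1$, they contribute at most
$C\norm g\,(\int_r^1x^s\dd x+r_1^s)$ for some $r_1<1$. For $s<0$, move the arcs
in \eqref{eq:arc} radially to $|z|=2$. This bounds $|\widehat{v_g}(s)|$ by
$C\norm g\,(\int_1^2x^s\dd x+2^s)$, and \eqref{eq:pointwise} follows.

If \eqref{eq:compact} fails for every $M$, there are unit vectors $g_M$ with
$\norm{e_{g_M}}_W>\varepsilon+M\norm{\Pi_Mg_M}$. The left-hand side is
bounded, so $g_M\to0$ weakly. For $s$ in a bounded set, the vectors
$S_\theta^sk_0$ and $\one_Je^{ist}$ stay in compact sets. Thus $e_{g_M}\to0$
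locally uniformly, and \eqref{eq:pointwise} gives $\norm{e_{g_M}}_W\to0$,
which is impossible.
\end{proof}

Fourier frame bounds do not change when the frequencies are translated. This
provides the uniformity required in Lemma~\ref{lem:rigidity}.

\begin{proposition}\label{prop:sufficiency}
If $\Ss$ is $E$-sampling and $\theta$ is as in Lemma~\ref{lem:localization},
then $\{S_\theta^{s_k}k_0\}$ is Bessel and \eqref{eq:uniform} holds.
\end{proposition}

\begin{proof}
Take $\Omega$ from \eqref{eq:E-sampling}. The Bessel bound follows from
\eqref{eq:PP} and \eqref{eq:pointwise}. Parseval's identity on the integers
gives $\norm g\le\norm{v_g}+\norm{e_g}_W$. The lower frame inequality for
$e^{int}v_g\in L^2(\Omega)$ gives
\[
 \norm{v_g}\le C\norm{\widehat{v_g}(\cdot-n)}_{\St}
 \le C\Bigl(\sum_{s_k\ge n}|u_g(s_k-n)|^2\Bigr)^{1/2}+C'\norm{e_g}_W,
\]
with constants independent of $n$. Now apply \eqref{eq:compact} with
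$\varepsilon=1/(2C'+2)$.
\end{proof}

\section{Recurrence of invisible functions}
The converse starts from a single band-limited function that is nearly
invisible on $\Ss$ at many positions. We show that these positions have
positive density and hence contain the additive patterns used in Section~5.

Recall that the upper Banach density of a discrete set $G\subset\R$ is
$\lim_{R\to\infty}\sup_x\#(G\cap[x,x+R])/R$. The first lemma uses the
sup-norm and multiplier techniques of Beurling's work on balayage
\cite{Beu89}.

\begin{lemma}\label{lem:density}
Suppose that $\Ss$ is not $E$-sampling. For every open $\Omega$ with
$E\subset\Omega\subset(-\pi,\pi)$ and every $\varepsilon\in(0,1)$, there is
$q\in C_c^\infty(\Omega)$ with $\norm q=1$ such that
\[
 G(q,\varepsilon)=\{n\in\N:\norm{\widehat q(\cdot-n)}_\Ss<\varepsilon\}
\]
has positive upper Banach density.
\end{lemma}

\begin{proof}
Assume that the conclusion fails for some $\Omega$ and $\varepsilon$. Write
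$E_\delta=E+[-\delta,\delta]$ and fix $\delta>0$ with
$E_{3\delta}\subset\Omega$. For a compact set $A$, let $\PW(A)$ be the space
of bounded functions on $\R$ that are Fourier transforms of distributions
supported in $A$. Fix $\psi=\widehat\phi$ with
$\phi\in C_c^\infty(-\delta/2,\delta/2)$ and $\psi(0)=1$.

\emph{Step 1: an estimate away from a set of density zero.}
Consider all $q$ for which $\widehat q=u\,\psi(\cdot-x)$, where
$u\in\PW(E_{2\delta})$, $\norm u_\infty\le1$, $x\in[0,1]$, and
$|u(x)|\ge1/2$. These functions lie in $C_c^\infty(\Omega)$, satisfy
$\norm q\ge1/2$, and are bounded in $C^1$. Their normalizations therefore
form a totally bounded subset of $L^2$. Choose a sufficiently fine finite net
$(q_i)$ in this subset. For each $i$,
$\sum_{l<0}|\widehat{q_i}(l-n)|^2\to1$ as $n\to-\infty$. Let $G\subset\Z$ be
the union of the sets $G(q_i,\varepsilon)$ and a sufficiently long finite
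interval of nonpositive integers. Then $G$ has upper Banach density zero, and
\eqref{eq:PP} gives
$\norm{\widehat q(\cdot-n)}_{\St}\ge\varepsilon/4$ for all our functions $q$
and all integers $n\notin G$. Translating by $n=\lfloor x\rfloor$, we obtain
\begin{equation}\label{eq:sup}
 \norm u_\infty\le C\sup_{\St}|u|
\end{equation}
for every $u\in\PW(E_{2\delta})$ such that $|u(x)|\ge\frac12\norm u_\infty$ at
some point $x\notin G+[0,1]$.

\emph{Step 2: a multiplier.}
The set $P=(G+[0,1])\cap\frac1{10}\Z$ also has upper Banach density zero. We
claim that for each $x_0\in\frac1{20}+\frac1{10}\Z$ there is
$w\in\PW([-\delta,\delta])$ with $w(x_0)=1$, $w|_P=0$, and
$\norm w_\infty\le C$, where $C$ does not depend on $x_0$.

Choose $R$ so large that each closed interval of length $2R$ contains at most
$p=\lfloor\delta R/8\rfloor$ points of $P$. For each $y\in P$ with
$|y-x_0|\le R$, take the factor $\sin((s-y)/R)/\sin((x_0-y)/R)$. Split the
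other points of $P$, by their index modulo $p$, into $p$ sets. After $x_0$ is
adjoined, each of these becomes an $R$-separated set $Y$. Put
$\kappa(s)=\sin^2(\pi s/R)/(\pi s/R)^2$. The matrix $(\kappa(y-y'))_{y,y'\in Y}$
has unit diagonal and off-diagonal row sums at most $1/3$, so it is
invertible on $\ell^\infty(Y)$. Hence some function
$\sum_{y\in Y}c_y\kappa(s-y)$, bounded by $4$, equals $1$ at $x_0$ and
vanishes on the rest of $Y$. The product of all these factors has exponential
type at most $p(1+2\pi)/R\le\delta$ and is bounded in terms of $R$ and $p$.
This proves the claim.

\emph{Step 3: removal of the exceptional set.}
Let $u\in\PW(E_\delta)$ with $\norm u_\infty=1$. Bernstein's inequality gives
$\norm{u'}_\infty\le\pi$, so $|u(x_0)|\ge1/2$ for some
$x_0\in\frac1{20}+\frac1{10}\Z$. Take $w$ as in Step~2. Then
$uw\in\PW(E_{2\delta})$, $\norm{uw}_\infty\ge1/2$, and $uw$ vanishes on $P$.
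Bernstein's inequality now gives $|uw|\le\frac\pi{20}\norm{uw}_\infty$ on
$G+[0,1]$. Step~1 therefore applies to $uw$. Thus \eqref{eq:sup} holds, with a
larger constant, for all $u\in\PW(E_\delta)$.

Finally, let $v\in L^2(E_{\delta/2})$. Applying \eqref{eq:sup} to
$\widehat v\,\psi(\cdot-x)$, we get
\[
 |\widehat v(x)|^2\le C\sum_{s\in\St}|\widehat v(s)|^2|\psi(s-x)|^2,
 \qquad x\in\R.
\]
Integration in $x$ gives $\norm v\le C\norm{\widehat v}_{\St}$. Together with
\eqref{eq:PP}, this shows that $\Ss$ is $E$-sampling, contrary to the
hypothesis.
\end{proof}

We say that a property of $(N_0,\ldots,N_K)\in\N^{K+1}$ holds
\emph{eventually} if it holds whenever $N_0$ is large enough, $N_1$ is large
enough in terms of $N_0$, and so on, each $N_k$ being large enough in terms
of its predecessors. Finitely many such properties hold eventually at the
same time.

The next lemma is a form of Szemer\'edi's theorem in which the base point
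$N_0$ is much smaller than the steps. Its proof follows the use of
pronilfactors by Kra, Moreira, Richter, and Robertson \cite{KMRR24}.

\begin{lemma}\label{lem:pattern}
Let $G\subset\N$ have positive upper Banach density, and let $K\ge2$ and
$\Delta\ge1$ be integers. Every property that holds eventually is satisfied by
some tuple $(N_0,\ldots,N_K)$ with
\begin{equation}\label{eq:pattern}
 N_0\in G,\qquad
 N_0+N_k+\sum_{i=1}^{k-1}j_iN_i\in G
 \quad(1\le k\le K,\ j_i\in\Z,\ |j_i|\le\Delta).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the set of linear forms in \eqref{eq:pattern}, and put
$r=\#\mathcal L-1\ge2$. No two of the forms are proportional.

Let $\tau$ be the shift on the orbit closure $X$ of
$a=\one_G\in\{0,1\}^\Z$, and put $U=\{x\in X:x_0=1\}$. By Furstenberg's
correspondence principle \cite{Fur81}, there is an ergodic measure $\mu$ with
$\eta=\mu(U)>0$. For real $f\in L^\infty(\mu)$, the Host--Kra seminorm
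satisfies
\[
 \norm f_{U^r}^{2^r}
 =\lim\mathbb E_{h}\int\prod_{\omega\in\{0,1\}^r}f\circ\tau^{\omega\cdot h}\dd\mu,
 \qquad \norm f_{U^r}\le\norm f_{L^{2^r}},
\]
where $h$ is averaged over any boxes in $\Z^r$ whose sides tend to infinity.
There is a factor $\pi:(X,\mu)\to(Y,\nu)$, an inverse limit of minimal
nilsystems, such that $\norm{f-\mathbb E(f|Y)}_{U^r}=0$ for all such $f$
\cite{HK05}. We write $\tau$ for the transformation of $Y$ as well. Since $Y$
is distal, \cite[Proposition~6.1]{HK09} gives $y_0\in Y$ and a sequence of
intervals, with lengths tending to infinity, along which $(a,y_0)$ is generic
for the image of $\mu$ under $x\mapsto(x,\pi x)$.

Let $\mathfrak m$ be an invariant mean on $\Z$ that is a cluster point of the
averages over these intervals. It vanishes on left half-lines. Indeed,
otherwise $\mu$ would have an atom at the zero sequence, and ergodicity would
give $\mu(U)=0$. Let $\mathfrak M$ be the invariant mean on $\Z^{K+1}$ obtained
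by applying $\mathfrak m$ first in $N_K$, then in $N_{K-1}$, and so on. A
property that holds eventually defines a set of mean one. It is therefore
enough to prove that
\begin{equation}\label{eq:positive-mean}
 \mathfrak M\Bigl(\prod_{\ell\in\mathcal L}\one_G\circ\ell\Bigr)>0.
\end{equation}
The last variable occurring in each form has coefficient one. Hence
$\mathfrak M(b\circ\ell)=\mathfrak m(b)$ for every bounded sequence $b$.

Let $\phi:Y\to[0,1]$ be a continuous function that factors through one of the
nilsystems and satisfies $\int\phi\dd\nu\ge\eta/2$. Put $b(n)=\phi(\tau^ny_0)$
and $f=\one_U-\phi\circ\pi$. By approximating $\mathbb E(\one_U|Y)$, we can make
$\norm f_{U^r}$ as small as we wish. We claim that
\begin{equation}\label{eq:von-neumann}
 \Bigl|\mathfrak M\Bigl(\prod_\ell\one_G\circ\ell-\prod_\ell b\circ\ell\Bigr)\Bigr|
 \le C_{\mathcal L}\norm f_{U^r}.
\end{equation}
Telescoping reduces this to products $\prod_{i=0}^rb_i\circ\ell_i$, where
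$\ell_0,\ldots,\ell_r$ enumerate $\mathcal L$, $b_0=\one_G-b$, and $|b_i|\le1$.
For $1\le i\le r$, choose $e_i\in\Z^{K+1}$ with $\ell_i(e_i)=0$ and
$c_i=\ell_0(e_i)\ne0$. Translate the variable $N$ by $\sum h_ie_i$ and average
over $h\in[1,H]^r$. The $i$th factor does not depend on $h_i$. By $r$
applications of the Cauchy--Schwarz inequality, the average is bounded by the
box norm of $h\mapsto b_0(\ell_0(N)+\sum c_ih_i)$ on $[1,H]^r$. Restriction to a
product set does not increase an unnormalized box norm. The last norm is
therefore at most $C_{\mathcal L}$ times the box norm of
$h\mapsto b_0(\ell_0(N)+\sum h_i)$ on $[-cH,cH]^r$, where $c=\max|c_i|$. The
$\mathfrak M$-mean of the $2^r$th power of this norm equals
\[
 \mathbb E_{h,h'\in[-cH,cH]^r}
 \int\prod_{\omega\in\{0,1\}^r}f\circ\tau^{\omega\cdot(h'-h)}\dd\mu,
\]
which tends to $\norm f_{U^r}^{2^r}$. Jensen's inequality gives
\eqref{eq:von-neumann}.

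It remains to bound $\mathfrak M(\prod_\ell b\circ\ell)$ from below,
independently of $\phi$. Orbit closures of commuting translations on a
nilmanifold are uniquely ergodic \cite{Lei05}. Hence all invariant means on
$\Z^{K+1}$ agree on $\prod_\ell b\circ\ell$. We may thus average first in
$N_0$, and then use generalized Ces\`aro limits in $N_K,\ldots,N_1$. The
average in $N_0$ is at least $\int\phi_K\dd\nu$, where
\[
 \phi_0=\phi,\qquad \phi_k=\prod_{|j|\le\Delta}\phi_{k-1}\circ\tau^{jN_k}.
\]
By the uniform multiple recurrence theorem \cite{BHMP00}, for each
$\eta_{k-1}>0$ there is $\eta_k>0$, depending only on $\eta_{k-1}$ and
$\Delta$, with the following property. If $\int\phi_{k-1}\dd\nu\ge\eta_{k-1}$,
then $\int\phi_k\dd\nu\ge\eta_k$ for a set of $N_k$ of lower density at least
$\eta_k$. Starting from $\eta_0=\eta/2$, we obtain
$\mathfrak M(\prod_\ell b\circ\ell)\ge\eta_1\cdots\eta_{K-1}\eta_K^2$. Now
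\eqref{eq:von-neumann} proves \eqref{eq:positive-mean}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:pattern} also follows from a recent theorem of Hern\'andez
\cite[Theorem~1.2]{Her25}. For any $D$, that theorem gives $t\ge0$ and an
infinite set $B$ such that $t+b_k+\sum_{i<k}w_ib_i\in G$ whenever $k\le K$,
$b_0<\cdots<b_k$ belong to $B$, and $w_i\in\{0,\ldots,D\}$. For large $D$, take
$N_0=t+b_0$ and $N_k=b_k+\Delta(N_1+\cdots+N_{k-1})$, with rapidly increasing
$b_k$.
\end{remark}

\section{A layered construction of Carleson sequences}
We next turn the invisible functions into finite sets of eigenvalues whose
interpolation constants are absolute. For a finite set
$Z\subset\D\setminus(-1,0]$ and $h\in\ell^2(Z)$, put
\[
 U_h(s)=\sum_{\lambda\in Z}h_\lambda\sqrt{1-|\lambda|^2}\;\overline{\lambda^s},
 \qquad s\ge0.
\]
This is $\ip h{T^sf}$ for any Carleson frame in $\mathcal D(E)$ whose
eigenvalues include $Z$. Throughout the section, $\alpha=1/5$.

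\subsection{Two elementary steps}
The first lemma describes a single layer and its echoes.

\begin{lemma}\label{lem:layer}
For $v\in C_c^\infty(-\pi,\pi)$ and $L\in\N$, let $Z(v,L)$ consist of the points
$\lambda=\alpha^{1/L}e^{it}$ with $t\in\frac{2\pi}L\Z$ and $v(t)\ne0$. Put
$h_\lambda=v(t)/(L\sqrt{1-|\lambda|^2})$ and
$v_L(t)=v(t)/(1-\alpha e^{iLt})$. Then, as $L\to\infty$,
\[
 \norm h^2\to\frac{\norm v^2}{\log25},
 \qquad \norm{U_h-\widehat{v_L}}_\Ss\to0.
\]
\end{lemma}

\begin{proof}
The first limit follows from convergence of Riemann sums, because
$L(1-\alpha^{2/L})\to\log25$. Poisson summation and the geometric series give
\[
 U_h(s)=\sum_{j\in\Z}\alpha^{s/L}\,\widehat v(s-jL),
 \qquad
 \widehat{v_L}(s)=\sum_{j\ge0}\alpha^j\,\widehat v(s-jL).
\]
We compare the $j$th terms on $[0,\infty)$, using the rapid decay of
$\widehat v$. For $j<0$, the $W$-norm of the term is $O((|j|L)^{-2})$. For
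$j\ge0$, the region $|s-jL|>(j+1)L/2$ contributes $O(((j+1)L)^{-2})$.
Elsewhere, $|\alpha^{s/L}-\alpha^j|\le C\alpha^{j/2}|s-jL|/L$, which
contributes $O(\alpha^{j/2}/L)$. Sum over $j$ and use \eqref{eq:PP}.
\end{proof}

Call a monomial $\zeta^\gamma$ on $\Torus^d$ \emph{admissible} if $\gamma=0$ or
the last nonzero entry of $\gamma$ is $\pm1$. The second lemma uses a bounded
variant of the classical Riesz product. All tori carry normalized Haar
measure.

\begin{lemma}\label{lem:martingale}
For every $\eta>0$ there are $d\in\N$, a smooth function
$\varphi:\Torus^d\to[0,2]$, and a continuous function $\chi:\Torus^d\to[0,1]$
such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\norm\varphi_2\ge1$, $\int\chi<3/4$, and $\chi=1$ wherever $\varphi\ne0$;
\item $\varphi-1$ is within $L^2$-distance $\eta$ of a linear combination of
nonconstant admissible monomials.
\end{enumerate}
\end{lemma}

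\begin{proof}
On $\Torus^\N$, define
\[
 \rho_0=1,\qquad
 \rho_k=\rho_{k-1}+\tfrac12\rho_{k-1}(2-\rho_{k-1})\operatorname{Re}\zeta_k.
\]
This is a martingale with values in $[0,2]$, and $\rho_d-1$ is a linear
combination of nonconstant admissible monomials. It converges almost
everywhere and in $L^2$. Since the increments tend to zero in $L^2$, the
limit takes only the values $0$ and $2$. Its mean is one, so each value has
probability $1/2$. Choose a smooth $\Phi:[0,2]\to[0,2]$ with $\Phi=0$ on
$[0,1]$ and $\Phi(2)=2$. For large $d$, the functions $\varphi=\Phi(\rho_d)$
and $\chi=\min(\rho_d,1)$ have the stated properties.
\end{proof}

\subsection{Iteration}
For an arc $I\subset\Torus$ of length $|I|$, let
$Q(I)=\{z\in\D:z/|z|\in I,\ 1-|z|\le|I|\}$. Alternating the two steps gives
the following result, in which the constants in (i) do not depend on the
accuracy $\varepsilon$.

\begin{proposition}\label{prop:block}
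Suppose that $\Ss$ is not $E$-sampling. For every open $\Omega$ with
$E\subset\Omega\subset(-\pi,\pi)$ and every $\varepsilon\in(0,1)$, there are a
finite set $Z\subset\D\setminus\{0\}$ with arguments in $\Omega$ and a vector
$h\in\ell^2(Z)$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\lambda-\lambda'|\ge\frac12(1-|\lambda|)$ for distinct
$\lambda,\lambda'\in Z$, and
$\sum_{\lambda\in Z\cap Q(I)}(1-|\lambda|)\le56|I|$ for every arc $I$;
\item $\sum_{\lambda\in Z}(1-|\lambda|)\le\varepsilon$;
\item $\norm h\ge1/2$ and $\norm{U_h}_\Ss\le C\varepsilon$, where $C$ depends
only on $M_1(\Ss)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: an identity on a torus.}
Choose $p\in\N$ with $8\pi(3/4)^p\le\varepsilon$. Then choose an integer $R>p$
and $\eta>0$ with $2^{p+1}\eta+2^{2p-R}<\varepsilon$. Take $d,\varphi,\chi$
from Lemma~\ref{lem:martingale}. Put $K=R(d+1)$ and write the points of
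$\Torus^K$ as
\[
 \zeta=(\xi_1,w_1,\ldots,\xi_R,w_R),\qquad \xi_n\in\Torus^d,\quad w_n\in\Torus.
\]
Starting with $W_0=1$, define
\[
 V_n=W_{n-1}\varphi(\xi_n),\qquad
 W_n=\begin{cases}
 V_n,&n<p,\\[2pt]
 -\dfrac{\alpha w_n}{1-\alpha w_n}\,V_n,&n\ge p.
 \end{cases}
\]
Since $\alpha/(1-\alpha)=1/4$, the supremum norm of $W_n$ at most doubles at
each step $n<p$ and is at least halved at each step $n\ge p$. Hence
$\sum_n\norm{W_n}_\infty\le2^{p+1}$ and $\norm{W_R}_\infty\le2^{2p-R}$. Summing
$V_n-W_n$ over $n$, we obtain
\[
 \Sigma:=\sum_{n=p}^R\frac{V_n}{1-\alpha w_n}
 =1+\sum_{n=1}^RW_{n-1}\bigl(\varphi(\xi_n)-1\bigr)-W_R.
\]
The function $W_{n-1}$ depends only on the variables preceding $\xi_n$. Its
product with a nonconstant admissible monomial in $\xi_n$ therefore has only
admissible monomials in its Fourier series. By
Lemma~\ref{lem:martingale}(ii), there is a finite linear combination
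$P=\sum_\gamma P_\gamma\zeta^\gamma$ of admissible monomials with
\begin{equation}\label{eq:approximation}
 \norm{\Sigma-P}_{L^2(\Torus^K)}<\varepsilon.
\end{equation}
Let $\Delta\in\N$ bound the absolute values of all exponents in $P$, and put
$\varepsilon'=\varepsilon/(1+\sum|P_\gamma|)$. By Lemma~\ref{lem:density},
there is $q\in C_c^\infty(\Omega)$ with $\norm q=1$ such that
$G=G(q,\varepsilon')$ has positive upper Banach density.

\emph{Step 2: the eigenvalues.}
Given $(N_0,\ldots,N_K)$, put $\zeta(t)=(e^{iN_1t},\ldots,e^{iN_Kt})$ and
$q_0(t)=e^{iN_0t}q(t)$. For $1\le n\le R$, let $L_n=N_{n(d+1)}$ be the
frequency assigned to $w_n$, and set $L_0=1$. Define
\[
 v_n(t)=q_0(t)V_n(\zeta(t)),\qquad Z_n=Z(v_n,L_n),\qquad Z=\bigcup_{n=p}^RZ_n.
\]
On each $Z_n$, let $h$ be the vector from Lemma~\ref{lem:layer}. Note that
$v_n$ depends only on the frequencies preceding $L_n$.

We use the following fact several times. If $g\in L^1(-\pi,\pi)$ and
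$F\in C(\Torus^K)$, then $\int g(t)F(\zeta(t))\dd t$ is eventually as close as
we wish to $\int g\cdot\int F$. For trigonometric polynomials $F$, this is the
Riemann--Lebesgue lemma, and the general case follows by uniform
approximation. The function $g$ may depend on frequencies that precede all the
variables of $F$.

\emph{Step 3: the Carleson condition.}
Eventually $L_{n+1}\ge4L_n$ for all $n$. The points of $Z_n$ then satisfy
$1/L_n\le1-|\lambda|\le2/L_n$, and their arguments are spaced by at least
$2\pi/L_n$. This gives the separation in (i).

Let $\mu_n(I)$ be the sum of $1-|\lambda|$ over the points $\lambda\in Z_n$ with
$\lambda/|\lambda|\in I$. Write $\chi_i(t)=\chi(\xi_i(t))$. If $v_n(t)\ne0$,
then $\chi_1(t)=\cdots=\chi_n(t)=1$. For $0\le l<n$, it follows that
\[
 \mu_n(I)\le\frac2{L_n}\sum_{e^{it}\in I,\ e^{iL_nt}=1}\ \prod_{l<i\le n}\chi_i(t).
\]
Divide $\Torus$ into $L_l$ equal arcs and let $I$ be one of them. As
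$L_n\to\infty$, the right-hand side tends to
$\frac1\pi\int_I\prod_{l<i\le n}\chi_i$. The frequencies in this product come
after $L_l$. By the fact in Step~2, eventually
\begin{equation}\label{eq:mass}
 \mu_n(I)\le(3/4)^{n-l}|I|
\end{equation}
for all these arcs and all $l<n$. Taking $l=0$ and summing over $n\ge p$ proves
(ii).

An arbitrary arc with $|I|\ge1/L_l$ is covered by arcs of the division whose
total length is at most $|I|+4\pi/L_l\le14|I|$. It therefore satisfies
\eqref{eq:mass} with an extra factor $14$. The same bound for $n=l$ follows by
counting points. If $Z_l$ is the first layer meeting $Q(I)$, then
$|I|\ge1/L_l$. Summing over $n\ge l$ completes the proof of (i).

\emph{Step 4: the samples.}
We have $\norm{V_p}_2=\norm\varphi_2^p\ge1$ and $\log25<4$. Step~2 and
Lemma~\ref{lem:layer}, applied to $Z_p$, show that eventually $\norm h\ge1/2$.
Put $y(t)=q_0(t)\Sigma(\zeta(t))$ and $y_1(t)=q_0(t)P(\zeta(t))$. By
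Lemma~\ref{lem:layer} applied to every layer, and by \eqref{eq:approximation},
eventually
\[
 \norm{U_h-\widehat y}_\Ss<\varepsilon,\qquad \norm{y-y_1}<\varepsilon.
\]
Furthermore,
\[
 \widehat{y_1}(s)=\sum_\gamma P_\gamma\,\widehat q(s-n_\gamma),
 \qquad n_\gamma=N_0+\sum_{i=1}^K\gamma_iN_i.
\]
If the last nonzero entry of $\gamma$ is $-1$, then eventually $n_\gamma$ is so
negative that $\norm{\widehat q(\cdot-n_\gamma)}_\Ss<\varepsilon'$, because
$\Ss\subset[0,\infty)$.

By Lemma~\ref{lem:pattern}, some tuple satisfies all the eventual properties
listed above, as well as \eqref{eq:pattern}. For this tuple, $n_\gamma\in G$ for
all the remaining exponents $\gamma$. Hence
$\norm{\widehat{y_1}}_\Ss\le\varepsilon'\sum|P_\gamma|<\varepsilon$, and
\eqref{eq:PP} gives (iii).
\end{proof}

\section{Universal sampling and integer refinements}
We can now characterize the times that work for all of $\mathcal D(E)$. For
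integer times, an arithmetic condition then removes the finite defect.

\begin{theorem}\label{thm:main}
Let $E\subset(-\pi,\pi)$ be nonempty and compact, and let $\Ss=(s_k)$ be a
temporal multisequence with $M_1(\Ss)<\infty$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\{T^{s_k}f_j\}$ is an essential frame for every member of
$\mathcal D(E)$;
\item $\{T^{s_k}f\}$ is an essential frame for every Carleson frame in
$\mathcal D(E)$;
\item $\Ss$ is $E$-sampling.
\end{enumerate}
In this case, every vector orthogonal to the family in \textup{(i)} is a finite
sum of generalized eigenvectors of $T^*$.
\end{theorem}

\begin{proof}
Assume (iii). Proposition~\ref{prop:sufficiency}, Lemma~\ref{lem:rigidity}, and
\eqref{eq:transfer} give (i). If $h$ is orthogonal to the sampled family, then
each $X_j^*h$ is rational. Hence there is a nonzero polynomial $p$ with
$X_j^*p(T^*)h=p(S_\theta^*)X_j^*h=0$ for all $j$. Thus $p(T^*)h=0$, which is the
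final assertion. Clearly, (i) implies (ii).

Suppose that (iii) fails. Apply Proposition~\ref{prop:block} repeatedly, with
$\Omega_j\subset E+(-1/j,1/j)$, to obtain sets $Z^{(j)}$ and vectors $h^{(j)}$.
Take $\varepsilon_1=1/2$ and
\[
 \varepsilon_j=2^{-j}\min\{1-|\lambda|:\lambda\in Z^{(1)}\cup\cdots\cup Z^{(j-1)}\},
 \qquad j\ge2.
\]
By part (ii) of the proposition, the sets are disjoint and their union $Z$
still satisfies $|\lambda-\lambda'|\ge\frac12(1-|\lambda|)$. If $Z^{(j)}$ is the
first of them to meet $Q(I)$, then $\sum_{i>j}\varepsilon_i\le|I|$. Therefore
$\sum_{\lambda\in Z\cap Q(I)}(1-|\lambda|)\le57|I|$. A separated sequence with
this property is interpolating by Carleson's theorem
\cite[Theorem~VII.1.1]{Gar07}. Since $Z$ accumulates only on $e^{iE}$, it
defines a Carleson frame in $\mathcal D(E)$.

The vectors $h^{(j)}/\norm{h^{(j)}}$ are orthonormal in $\ell^2(Z)$, and their
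sample sequences have $\ell^2$-norm at most $2C\varepsilon_j\to0$. This is
impossible for an essential frame, so (ii) fails.
\end{proof}

Say that a set $\Gamma\subset\Nzero$ \emph{preserves} a dynamical frame if
$\{T^nf_j:n\in\Gamma,\ 1\le j\le m\}$ is a frame for the whole space. The next
corollary imposes no condition on the eigenvalues inside the disk.

\begin{corollary}\label{cor:integer}
For $\Gamma\subset\Nzero$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Gamma$ preserves every member of $\mathcal D(E)$;
\item $\Gamma$ preserves every Carleson frame in $\mathcal D(E)$;
\item $\Gamma$ is $E$-sampling and meets every infinite arithmetic progression
in $\Nzero$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{prop:sufficiency} and Lemma~\ref{lem:rigidity} show that (iii)
implies (i), and (i) implies (ii). If (ii) holds, then $\Gamma$ is
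$E$-sampling by Theorem~\ref{thm:main}. Suppose that $\Gamma$ misses
$a+d\Nzero$. Choose distinct $r_0,\ldots,r_a\in(0,1)$ and a nonzero vector
$(c_i)$ such that $\sum_ic_ir_i^n=0$ for $0\le n<a$. The sequence
\[
 \Bigl(\sum_{i=0}^ac_ir_i^n\Bigr)\sum_{\omega^d=1}\omega^{n-a}
\]
vanishes on $\Gamma$. It is a nontrivial combination of the sequences
$\bar\lambda^n$, where $\lambda$ runs over the distinct points $r_i\bar\omega$.
Extend these points to an interpolating sequence converging to a point of
$e^{iE}$. The resulting Carleson frame contradicts (ii).
\end{proof}

Classical theorems on Fourier frames now identify the critical density. Write
\[
 D^-(\Ss)=\liminf_{R\to\infty}\ \inf_{x\ge0}\frac{\#(\Ss\cap[x,x+R])}R,
\]
and let $|E|$ be the Lebesgue measure of $E$. The sufficiency in part (b) below
is due to \cite{KMM26}.

\begin{corollary}\label{cor:density}
Let $\Ss\subset[0,\infty)$ be uniformly separated.
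\begin{enumerate}[label=\textup{(\alph*)}]
\item If $D^-(\Ss)\le|E|/(2\pi)$, then $\{T^sf:s\in\Ss\}$ fails to be an
essential frame for some Carleson frame in $\mathcal D(E)$.
\item If $E$ is an interval or a point, the conditions of
Theorem~\ref{thm:main} hold if and only if $D^-(\Ss)>|E|/(2\pi)$.
\item If $\beta>1$ is irrational, then $\{\lfloor k\beta\rfloor:k\in\Nzero\}$
preserves every dynamical frame for which $\sigma(T)\cap\Torus$ has normalized
measure less than $1/\beta$.
\end{enumerate}
\end{corollary}

\begin{proof}
The lower Beurling density of $\St$ on $\R$ is $\min\{1,D^-(\Ss)\}$. By Landau's
theorem \cite{Lan67}, condition \eqref{eq:E-sampling} forces this density to be
at least $|\Omega|/(2\pi)>|E|/(2\pi)$. This proves (a). A separated set whose
lower density exceeds $|\Omega|/(2\pi)$ gives a Fourier frame on an interval
$\Omega$ \cite{Beu89}, which proves (b).

For (c), multiply $T$ by a unimodular constant so that the frame belongs to
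$\mathcal D(E)$ with $|E|/(2\pi)<1/\beta$. The set $\St$ associated with the
Beatty sequence contains
\[
 \{\lfloor k\beta\rfloor:k\in\Z\}=\{n\in\Z:-n/\beta\bmod1\in[0,1/\beta)\}.
\]
By a theorem of Matei and Meyer \cite{MM09}, in the form
\cite[Theorem~B]{KL11}, these frequencies give a Fourier frame on every compact
subset of the circle of normalized measure less than $1/\beta$. This includes a
small closed neighborhood of $E$. The Beatty sequence also meets every infinite
arithmetic progression, since $(k\beta/d)_k$ is equidistributed modulo one for
each $d\in\N$. Apply Corollary~\ref{cor:integer}.
\end{proof}

The following example shows how differently Carleson frames behave once their
eigenvalues may leave the positive axis.

\begin{example}
Let $\Gamma=\Nzero\setminus\bigcup_{j\ge1}[2^j,2^j+j]$. This set has natural
density one. Its gaps near $N$ have length $O(\log N)$, so it preserves every
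one-atom singular model by \cite{KM26}. However, $D^-(\Gamma)=0$. By
Corollary~\ref{cor:density}(a) with $E=\{0\}$, it fails to preserve some
Carleson frame whose eigenvalues converge to $1$. The same failure occurs for
every set with unbounded gaps, however slowly the gaps grow.
\end{example}

\section{Unrestricted spectrum}
If $\sigma(T)$ may contain the whole circle, Corollary~\ref{cor:density}(a)
shows that a universally erasable set has upper Banach density zero. The exact
condition is one of the classical thinness conditions of harmonic analysis.

\begin{theorem}\label{thm:lambda}
Let $\Lambda\subset\Nzero$ and $\Gamma=\Nzero\setminus\Lambda$. The following
are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Gamma$ preserves every dynamical frame;
\item $\Gamma$ preserves $\{S_\theta^nk_0\}$ for every singular inner function
$\theta$ with purely atomic measure;
\item $\Lambda$ is a $\Lambda(2)$ set.
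\end{enumerate}
\end{theorem}

\begin{proof}
Let $P_+$ be the Riesz projection and $P_-=I-P_+$. Assume (iii), and let
$\theta$ be inner with $\theta(0)\ne0$. We first record the known compactness of
the embedding $K_\theta\subset L^1$ in the form that we need. If $g\in K_\theta$
and $q$ is a polynomial of degree at most $M$, then
\[
 \bar\theta g=P_-(\bar\theta g)
 =P_-\bigl((\bar\theta-\bar q)g\bigr)+P_-(\bar q\,\Pi_Mg).
\]
Take for $q$ a Fej\'er mean of $\theta$, so that $\norm q_\infty\le1$ and
$\norm{\theta-q}_4$ is small. Since $P_-$ is bounded on $L^{4/3}$, for each
$\varepsilon>0$ there is $M$ such that
\begin{equation}\label{eq:L1}
 \norm g_1\le\varepsilon\norm g_2+\norm{\Pi_Mg}_2,\qquad g\in K_\theta.
\end{equation}
Fix $n\in\Nzero$ and write $g=g'+g''$, where $g'$ has frequencies in
$\Gamma-n$ and $g''$ has frequencies in $\Lambda-n$. The $\Lambda(2)$ constant
$C$ is invariant under translation, so
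\[
 \norm g_2\le\norm{g'}_2+C\norm{g''}_1\le(1+C)\norm{g'}_2+C\norm g_1.
\]
Together with \eqref{eq:L1} for $\varepsilon=1/(2C)$, this gives
\eqref{eq:uniform}. Testing on Dirichlet kernels shows that a $\Lambda(2)$ set
cannot contain arbitrarily long arithmetic progressions. Thus
Lemma~\ref{lem:rigidity} and \eqref{eq:transfer} give (i). Since $S_\theta$ is
invertible for singular $\theta$, (i) implies (ii).

Suppose that (iii) fails. Choose polynomials $p_j$ with frequencies in
$\Lambda$ such that $\norm{p_j}_2=1$ and $\norm{p_j}_1\le4^{-j}$. For a finite
positive measure $\nu$ on $\Torus$, put
\[
 \phi_\nu(z)=\exp\Bigl(-\int\frac{\zeta+z}{\zeta-z}\dd\nu(\zeta)\Bigr).
\]
The measure $\nu$ with density $\log^+(2^j|p_j|)$ has mass at most $2^{-j}$ and
satisfies $|\phi_\nu p_j|\le2^{-j}$ almost everywhere on $\Torus$. The
polynomial $P_+(\bar\phi_\nu p_j)$ depends on finitely many Taylor coefficients
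of $\phi_\nu$, and these are weak-$*$ continuous in $\nu$. Hence there is a
finitely supported positive measure $\nu_j$ of the same mass with
$\norm{P_+(\bar\phi_{\nu_j}p_j)}_2\le2^{1-j}$.

Let $\theta$ be the singular inner function of the finite atomic measure
$\sum_j\nu_j$. Since $\phi_{\nu_j}$ divides $\theta$,
\[
 \operatorname{dist}(p_j,K_\theta)
 \le\operatorname{dist}(p_j,K_{\phi_{\nu_j}})
 =\norm{P_+(\bar\phi_{\nu_j}p_j)}_2\le2^{1-j}.
\]
The vectors $P_{K_\theta}p_j$ have norms tending to one, while their Taylor
coefficients on $\Gamma$ tend to zero in $\ell^2$. Thus (ii) fails.
\end{proof}

\begin{example}
Hadamard lacunary sets can be erased from every dynamical frame. So can the
$\Lambda(p)$ sets of Bourgain \cite{Bou89}, which for any given $p>2$ have at
least $cN^{2/p}$ elements in $[1,N]$ for large $N$. The primes contain
arbitrarily long arithmetic progressions \cite{GT08}, so erasing the prime
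times destroys some dynamical frame.
\end{example}

\section{Individual frames}
The restrictions found so far arise because one set of times must serve a whole
class of operators. We finish by showing that no individual dynamical frame has
a positive critical density, even when its spectrum contains the circle.

We use the refinement by Kyng, Luh, and Song \cite{KLS20} of the
Marcus--Spielman--Srivastava theorem \cite{MSS15}. For finitely many vectors
$x_n$, it provides signs $\epsilon_n=\pm1$ such that
\begin{equation}\label{eq:KLS}
 \Bigl\lVert\sum_n\epsilon_nx_nx_n^*\Bigr\rVert
 \le4\Bigl\lVert\sum_n\norm{x_n}^2x_nx_n^*\Bigr\rVert^{1/2}.
\end{equation}
A diagonal argument and dominated convergence of the quadratic forms extend
this to Bessel sequences.

\begin{theorem}\label{thm:partition}
For every dynamical frame, $\Nzero$ can be partitioned into infinitely many
sets, each of which preserves that frame. In particular, the frame is preserved
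by sets of arbitrarily small lower density.
\end{theorem}

\begin{proof}
By \eqref{eq:transfer}, it is enough to consider the Parseval frame
$x_n=S_\theta^nk_0$ with $\theta(0)\ne0$. If $\theta=\sum a_kz^k$, then
$\norm{x_n}^2=\sum_{k>n}|a_k|^2\to0$. Call $\Gamma$ \emph{robust} if
$\Gamma\cap[N,\infty)$ preserves the frame for every $N$. The set $\Nzero$ is
robust because $S_\theta$ is invertible. We show that each robust set $\Gamma$
splits into two robust sets.

Let $A$ be a lower frame bound for $\Gamma$. Apply \eqref{eq:KLS} to a tail of
$\Gamma$ on which $\norm{x_n}\le A/8$, and distribute the remaining indices
arbitrarily. We obtain a partition $\Gamma=\Gamma_1\cup\Gamma_2$ for which both
frame operators are bounded below by $A/4$ minus an operator of finite rank.
Thus both parts give essential frames, and this remains true after finitely many
indices are moved or deleted.

Now go through the pairs $(i,N)\in\{1,2\}\times\Nzero$ one at a time. Suppose
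that some $g\ne0$ is orthogonal to all $x_n$ with
$n\in\Gamma_i\cap[N,\infty)$. Since $\Gamma$ is robust, there are arbitrarily
large $n\in\Gamma$ with $\ip g{x_n}\ne0$. Moving such an index to $\Gamma_i$
lowers the defect by one. After finitely many moves,
$\Gamma_i\cap[N,\infty)$ gives a frame, and we record its lower bound. In the
$l$th move of the whole procedure, choose $n$ larger than all indices moved
before, and so large that $\norm{x_n}^2$ is at most $2^{-l-1}$ times every bound
recorded so far. In the limiting partition, each recorded bound is at worst
halved. Both parts are therefore robust.

Split the second part again, and continue. This gives infinitely many disjoint
robust sets. Adding the unused indices to the first one produces the required
partition. Among any $r$ of its members, one has lower density at most $1/r$.
\end{proof}

\section{Conclusion}
For every nonempty closed subset of the circle, we have determined the integer
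times that preserve all dynamical frames whose boundary spectrum lies in that
subset. For a proper subset, the criterion is a Fourier frame condition together
with an arithmetic one, and Carleson frames already detect both. For the full
circle, it is the $\Lambda(2)$ property of the erased times. These criteria
concern classes of operators, so they complement results on a single operator
such as the mesoscopic criterion of \cite{KM26}. We have not determined which
sets can be erased from all Carleson frames when the spectrum is unrestricted.
Our results show that the $\Lambda(2)$ property is sufficient for this and that
upper Banach density zero is necessary.

\end{document}
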